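# Reconstructing Truncated Linear Generators: Arbitrary Moduli, Arbitrary Windows, and the Remaining Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truncated linear congruential generator publishes some binary digits of each state and hides the rest. In 1988, Frieze, Håstad, Kannan, Lagarias, and Shamir showed that, for most multipliers, a fraction $1/k+\epsilon$ of the leading digits of $k$ consecutive states determines the sequence. Their proof for general $k$ needs a modulus that is square-free or nearly so, and their method needs twice as many digits when these come from the middle of the word. This paper removes both restrictions. For every modulus $M$ and any bounded number of windows of digits, we determine the uncertainty left in the state to within $O(\log\log M)$ bits, for most multipliers. The answer is an explicit maximum over subgroups, and lattice decoding attains it. The formula extends to recurrences of higher order.

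## I. Introduction

Consider the generator $x_{j+1}=ax_j+c \bmod M$ with known parameters and a secret seed. An observer sees some of the binary digits of $k$ states and wants to recover the others. The seed carries $\log M$ bits, so at least this many digits are needed. It is natural to ask whether they are also enough.

The basic result is due to Frieze, Håstad, Kannan, Lagarias, and Shamir [1]. Let $M$ be large and square-free. They showed that, for all but $M^{1-\epsilon}$ multipliers, the leading $(1/k+\epsilon)\log M+O(k)$ digits of $k$ consecutive states determine these states in polynomial time. They also treated nearly square-free moduli, as well as $k=3$ for every modulus.

Two questions were left open. First, does the threshold $1/k$ hold for every modulus and every $k$? Their argument counts roots of polynomials modulo $M$, and it breaks down when $M$ has a large square factor. Second, what is the threshold for a window of digits in the middle of the word? Their algorithm for this case uses twice the information that the counting bound requires.

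The goal of this paper is to answer both questions. The primary contribution is a formula for the uncertainty that remains after observing arbitrary windows, which may differ in size and position from one output to the next. The formula holds for every modulus and shows that subgroups of $\mathbb Z_M$ are the only obstruction to reconstruction. In particular, the factor of two is unnecessary for prime moduli. For leading digits and all sufficiently small $\epsilon$, we also extend the bound $M^{1-\epsilon}$ on the exceptional set to every modulus.

Our main tool replaces root counting with a symmetry. Multiplying the multiplier by a small prime distorts the decoding lattice only slightly. We show that this rules out almost all accidental short vectors, regardless of how $M$ factors.

### A. Related Work

Knuth [2] and Boyar [3] gave early attacks on truncated generators. Stern [4] treated secret parameters by lattice reduction; see also [5], [6]. We consider only known parameters. In the hidden number problem [7], the outputs have independent random multipliers, and Hlaváč and Rosa [8] extended that problem to several hidden blocks. As in [1] and [8], we assign one lattice coordinate to each hidden block. The difficulty in our setting is that a single random residue must serve all of the outputs.

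The underlying Diophantine question is a modular version of Mahler's problem, which was solved over $\mathbb R$ and $\mathbb Q_p$ by Sprindžuk [9]. Kleinbock and Margulis [10] introduced quantitative nondivergence for such problems, and Kleinbock and Tomanov [11] extended it to a fixed finite set of primes. Their estimates give another route to the leading-digit threshold when the primes dividing $M$ are fixed, as for $M=2^m$. However, the constants depend on those primes, and we do not use these estimates.

Three ideas in our proofs have precedents. A canonical subspace of a lattice inherits the symmetries of the problem; see [12], [13]. Polynomials are commonly classified by the size of their derivative in metric number theory [9], [14]. Finally, one rate constraint per subgroup is familiar from group codes [15]. To our knowledge, the counting argument of Lemma 2 is new.

### B. Paper Organization

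Section II gives an informal overview and a formal problem statement. Section III states the results without reference to lattices. Section IV develops the lattice tools, and Sections V and VI prove the two achievability theorems. Shorter proofs are collected in the appendices.

## II. Problem Statement

### A. Notation

Logarithms are to base $2$. Let $M\ge2$ and $m=\lceil\log M\rceil$. We identify $\mathbb Z_M$ with $\{0,\dots,M-1\}$ and write its elements with $m$ binary digits, in positions $0,\dots,m-1$. The group of units is $\mathbb Z_M^*$. For $d\mid M$, the subgroup of order $d$ is $G_d=(M/d)\mathbb Z_M$. We write $\tau(M)$ and $\omega(M)$ for the numbers of divisors and of distinct prime factors of $M$. Shannon entropy is denoted by $H$.

### B. Generator Model

The generator is observed at $k\ge2$ times $0=n_1<\dots<n_k=n$. For a linear congruential generator with multiplier $u$, the state at time $n_i$ is $u^{n_i}x_0$ plus a known offset.

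Higher-order recurrences have the same structure. Replacing each $a_s$ by $u^sa_s$ in
$$x_j=a_1x_{j-1}+\dots+a_rx_{j-r}$$
multiplies the $j$th term of every solution by $u^j$. This substitution permutes the coefficient vectors. A statement that holds for most $u$, for each fixed recurrence, therefore holds for most recurrences.

### C. High-Level Overview

For leading digits, the method of [1] decodes $k$ independent integer combinations of the hidden parts and then solves for them. The coefficient vectors are polynomials $P$ of degree less than $k$ with $P(a)\equiv0\pmod M$. These polynomials form a lattice of determinant $M$. The method reaches the counting bound if no nonzero polynomial in this lattice is much shorter than $M^{1/k}$.

For square-free $M$, a primitive polynomial has only $M^{o(1)}$ roots, and a union bound suffices. For other moduli it may have far more. For instance, $(X-1)^3$ has $M^{2/3}$ roots when $M$ is a cube.

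We argue differently. Suppose that the lattice of a unit $u$ has a subspace of unusually short vectors. Rescaling the variable by a small prime $\ell$ produces such a subspace for $\ell u$, and the prime $\ell$ can usually be read off from the rescaled subspace. A subspace of bounded height can record only a few primes. Hence, if many multipliers were bad, some multiplier would have to record too many. The argument exempts only subspaces that are unchanged by rescaling, and these account exactly for the subgroup obstructions.

### D. Formal Problem Statement

**Definition 1 (Outputs).** Fix a subgroup $\mathcal C\subseteq\mathbb Z_M^k$ in which each coordinate takes every value. For $u\in\mathbb Z_M^*$, let
$$\mathcal C(u)=\{(u^{n_1}c_1,\dots,u^{n_k}c_k):\mathbf c\in\mathcal C\}.$$
The *output vector* $\mathbf x$ is uniform on $\mathbf z+\mathcal C(u)$, where $u$ and the offset $\mathbf z$ are known. The *linear congruential case* is $\mathcal C=\{(x,\dots,x):x\in\mathbb Z_M\}$. ◊

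**Definition 2 (Observations).** The observer sees the digits of $x_i$ in a fixed set of $b_i$ positions. Let $y_i$ be the integer obtained by setting the other digits to zero. The hidden positions form $r_i$ maximal blocks, with lowest positions $e_{ij}$ and lengths $f_{ij}$. Thus,
$$x_i=y_i+\sum_{j=1}^{r_i}2^{e_{ij}}t_{ij},\qquad 0\le t_{ij}<2^{f_{ij}}. \tag{1}$$
If nothing is hidden, we use one empty block with $e_{i1}=f_{i1}=0$. Set $D=\sum_i r_i\ge k$. A *candidate* is an element of $\mathbf z+\mathcal C(u)$ that produces the observation $\mathbf y$. ◊

**Definition 3 (Deficit).** For $d\mid M$, let
$$I_i(d)=H\big(y_i\mid x_i\bmod M/d\big),$$
where $x_i$ is uniform on $\mathbb Z_M$. For a tuple $\mathbf d=(d_1,\dots,d_k)$ of divisors of $M$, set $\mathcal C_{\mathbf d}=\mathcal C\cap\prod_iG_{d_i}$ and
$$F(\mathbf d)=\log|\mathcal C_{\mathbf d}|-\sum_{i=1}^kI_i(d_i).$$
The *deficit* is $E=\max_{\mathbf d}F(\mathbf d)$. ◊

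The deficit does not depend on $u$ or $\mathbf z$. It is nonnegative, since $F(1,\dots,1)=0$.

## III. Main Results

Our results can be summarized as follows.

- **Remaining uncertainty.** Theorems 1 and 2 show that $H(\mathbf x\mid\mathbf y)$ equals the deficit up to a small additive term, for most multipliers.
- **Special cases.** Corollaries 1–4 evaluate the formula for congruential generators, prime moduli, powers of two, and leading digits.
- **Exceptional multipliers.** Theorem 3 extends the leading-digit theorem of [1] to all moduli.

For $0<\delta<1$, define
$$T=\left(\frac{32\,nmD^3}{\delta}\right)^2,\qquad \sigma=3nD^2\log T. \tag{2}$$
If $n$ and $D$ are fixed and $\delta$ is any fixed negative power of $m$, then $\sigma=O(\log\log M)$ and $2^\sigma$ is polynomial in $m$.

### A. Arbitrary Windows

**Theorem 1.** For every $u\in\mathbb Z_M^*$ and every offset, $H(\mathbf x\mid\mathbf y)\ge E$. □

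See Appendix A for a proof.

**Theorem 2.** Fix any modulus, code, observation times, and observed positions. The following hold for all but a fraction $\delta$ of the units $u$.

(a) For every $\mathbf z$ and $\mathbf y$, there are at most $2^{E+\sigma}$ candidates. A deterministic algorithm lists them in time $2^{E+\sigma}$ times a polynomial in the input length. In particular,
$$E\le H(\mathbf x\mid\mathbf y)\le E+\sigma .$$

(b) There is a tuple $\mathbf d$ with $F(\mathbf d)\ge-\sigma$ such that, for every $\mathbf z$ and $\mathbf y$, any two candidates differ by an element of $\mathcal C(u)\cap\prod_iG_{d_i}$. □

The proof is given in Section V. We call $u$ *typical* if (a) and (b) hold.

### B. Special Cases

The following corollaries are proved in Appendix B.

**Corollary 1.** In the linear congruential case,
$$E=\max_{d\mid M}\Big(\log d-\sum_iI_i(d)\Big),$$
and the tuple in Theorem 2(b) can be taken to have equal entries. □

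**Corollary 2 (Prime moduli).** Let $M$ be prime. For $J\subseteq\{1,\dots,k\}$, let $\mathcal C_J$ be the space of codewords supported on $J$. Suppose that
$$\sum_{i\in J}b_i>\dim(\mathcal C_J)\log M+\sigma+k\qquad\text{whenever }\mathcal C_J\ne\{\mathbf 0\}.$$
Then $E=0$, and $\mathbf y$ determines $\mathbf x$ for typical $u$. In the linear congruential case, the only condition is $\sum_ib_i>\log M+\sigma+k$. □

Thus, for a prime modulus and fixed $k$, a window holding a fraction $1/k+o(1)$ of each of $k$ consecutive states suffices, wherever the windows are placed. This is half of what the window algorithm of [1] requires, and it matches the counting bound.

**Corollary 3 (Powers of two).** In the linear congruential case with $M=2^m$, let $\beta(j)$ count the observed digits, over all outputs, that lie in the top $j$ positions. Then
$$E=\max_{0\le j\le m}\big(j-\beta(j)\big).$$ □

**Example 1.** Observe four consecutive states, with $m$ large and divisible by $4$. The first reveals its top $m/4$ digits, and each of the others reveals its bottom $m/2$ digits. If $M$ is prime, these $7m/4$ digits determine the state for typical $u$. If $M=2^m$, the maximum in Corollary 3 is attained at $j=m/2$, and $m/4+O(\sigma)$ bits remain unknown. ◊

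**Corollary 4 (Leading digits).** In the linear congruential case, let $M$ be arbitrary and let the $i$th output reveal its leading $b_i$ digits. If $\sum_ib_i>\log M+\sigma+2k$, then $E=0$, and $\mathbf y$ determines $\mathbf x$ for typical $u$. □

### C. The Exceptional Set for Leading Digits

Corollary 4 already gives the threshold $1/k$ for every modulus. The next theorem also matches the bound of [1] on the number of exceptions, and it does not require the multiplier to be a unit.

**Theorem 3.** Let $k\ge2$ and $0<\epsilon\le1/(100k^5)$. For every integer $M\ge M_0(k,\epsilon)$, all but at most $M^{1-\epsilon}$ multipliers $a\in\mathbb Z_M$ have the following property. For every seed and every known increment, the leading $\lceil(1/k+\epsilon)\log M\rceil$ digits of $k$ consecutive states determine these states. A deterministic polynomial-time algorithm finds them. □

The proof is given in Section VI.

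**Remark 1.** For larger $\epsilon$, reconstruction still succeeds outside the exceptional set obtained for $\epsilon=1/(100k^5)$. We do not claim the bound $M^{1-\epsilon}$ in that range. ◊

## IV. Lattices with a Dilation Symmetry

### A. Lattice Definitions

Let $L$ be a lattice of rank $s$ in a Euclidean space. Its $j$th successive minimum $\lambda_j$ is the least radius of a closed ball about the origin that contains $j$ independent lattice vectors. Its determinant is measured within its span, and the zero lattice has determinant $1$.

**Lemma 1.** For $s\ge1$, the following hold.

(i) $\det L\le\lambda_1\cdots\lambda_s\le s^{s/2}\det L$.

(ii) At least $s^{-s/2}/\det L$ lattice vectors have norm less than $1$.

(iii) At most $O_s\big((\rho+\lambda_s)^s/\det L\big)$ lattice vectors have norm at most $\rho$.

(iv) Given a rational Gram matrix, one can compute in polynomial time a basis $\mathbf v_1,\dots,\mathbf v_s$ whose Gram–Schmidt vectors $\mathbf v_j^*$ satisfy
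$$2^{-s/2}\lambda_j\le\|\mathbf v_j^*\|\le\|\mathbf v_j\|\le2^{s/2}\lambda_j .$$ □

*Proof.* Part (i) combines Hadamard's inequality and Minkowski's second theorem [16], and (iv) is from [17]. For (ii), some translate of a half-open cube of side $s^{-1/2}$ contains at least $s^{-s/2}/\det L$ lattice points. Subtract one of them from each. For (iii), the Voronoi cells have volume $\det L$, disjoint interiors, and radius at most $s\lambda_s/2$. ∎

### B. Equivariant Families

Split the coordinates of $\mathbb R^D$ into $k\ge2$ nonempty *groups*, and give the groups distinct integer exponents $n_i\in[0,n]$. For a positive integer $\ell$, let $\Delta_\ell$ multiply the $i$th group by $\ell^{n_i}$. We use a norm of the form
$$\|\mathbf t\|^2=\sum_j(t_j/w_j)^2,\qquad 0<w_j\le2^m .$$

**Definition 4.** A family of full-rank lattices $L(u)\subseteq\mathbb Z^D$, indexed by $u\in\mathbb Z_M^*$, is *equivariant* if
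$$\Delta_\ell L(u)\subseteq L(\ell u)\qquad\text{and}\qquad \ell^n\Delta_\ell^{-1}L(\ell u)\subseteq L(u)$$
for every $u$ and every $\ell$ coprime to $M$. A subspace is *graded* if it is a direct sum of subspaces of the individual groups. ◊

Let $S(u,R)$ be the real span of the vectors of $L(u)$ with norm at most $R$.

### C. The Dilation Lemma

**Lemma 2.** Let $L(u)$ be an equivariant family, and let $T$ be as in (2). For all but a fraction $\delta$ of the units $u$, there is a radius $R$ with
$$\sqrt D\le R\le\sqrt D\,T^{2nD}$$
for which $S(u,R)$ is graded. □

*Proof.* Set $R_j=\sqrt D\,T^{2nj}$ for $0\le j\le D+1$. The $D+2$ spaces $S(u,R_j)$ are nested, so two consecutive ones coincide. For $0\le j\le D$, let $\mathcal A_j$ be the set of $u$ for which $S(u,R_j)=S(u,R_{j+1})$ and this space is not graded. Every exceptional $u$ lies in some $\mathcal A_j$. Fix $j$, and write $R=R_j$ and $\mathcal A=\mathcal A_j$. Let $\mathcal P$ be the set of primes $\ell\le T$ that do not divide $M$.

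*Step 1: Transporting the subspace.* We claim that
$$S(\ell u,RT^n)=\Delta_\ell S(u,R)\qquad\text{for all }u\in\mathcal A,\ \ell\in\mathcal P. \tag{3}$$
Both $\Delta_\ell$ and $\ell^n\Delta_\ell^{-1}$ have operator norm at most $T^n$. By equivariance, the first maps $S(u,R)$ into $S(\ell u,RT^n)$. The second maps $S(\ell u,RT^n)$ into $S(u,RT^{2n})=S(u,R)$. This proves (3).

*Step 2: Attaching primes to a subspace.* Let $S$ be a rational subspace that is not graded. Its Plücker coordinates $p_J$ are the maximal minors of a basis matrix, and they are determined up to a common factor. Let $\nu(J)$ be the sum of the exponents of the coordinates in $J$. Then $\Delta_\ell$ multiplies $p_J$ by $\ell^{\nu(J)}$.

Suppose all nonzero $p_J$ had the same value of $\nu(J)$. Then $\Delta_2S=S$. Since $\Delta_2$ is diagonal and its eigenspaces are the groups, $S$ would be graded. Hence there is a pair $(J,J')$ with $p_Jp_{J'}\ne0$ and $\nu(J)>\nu(J')$.

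Take the lexicographically first such pair. Let $\mathcal Q(S)$ be the set of primes at which the rational number $p_J/p_{J'}$ has nonzero valuation. Applying $\Delta_\ell$ does not change the chosen pair, and it multiplies the ratio by a positive power of $\ell$. Therefore, for a prime $\ell$,
$$\ell\notin\mathcal Q(S)\quad\Longrightarrow\quad\mathcal Q(\Delta_\ell S)=\mathcal Q(S)\cup\{\ell\}. \tag{4}$$

For $u\in\mathcal A$, the space $S(u,R)$ has a basis of integer vectors of ordinary Euclidean length at most $2^mR$. Its minors have absolute value at most $(2^mR)^D$. Consequently,
$$|\mathcal Q(S(u,R))|+1\le2D\log(2^mR)+1\le\Omega,\qquad \Omega=8nmD^2\log T. \tag{5}$$

*Step 3: Double counting.* Count the pairs $(u,\ell)\in\mathcal A\times\mathcal P$ with $\ell\notin\mathcal Q(S(u,R))$. By (5), there are at least $|\mathcal A|(|\mathcal P|-\Omega)$ of them.

For such a pair, put $v=\ell u$. By (3)–(5), the set $\mathcal Q(S(v,RT^n))$ contains $\ell$ and has at most $\Omega$ elements. This set depends only on $v$, and $(v,\ell)$ determines $u$. Each unit $v$ therefore arises from at most $\Omega$ pairs, so
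$$|\mathcal A|(|\mathcal P|-\Omega)\le\Omega\,|\mathbb Z_M^*|. \tag{6}$$

Since $T\ge2^{16}$, we have $(\log T)^2\le\sqrt T$, and there are at least $T/\log T$ primes up to $T$ [18]. At most $m\le\Omega$ of them divide $M$. Thus,
$$|\mathcal P|-\Omega\ge\sqrt T\log T-2\Omega=\frac{4D\Omega}{\delta}-2\Omega\ge\frac{3D\Omega}{\delta}.$$
By (6), $\mathcal A$ contains at most a fraction $\delta/(3D)$ of the units. Summing over the $D+1$ values of $j$ completes the proof. ∎

## V. Achievability for Arbitrary Windows: Proof of Theorem 2

We first describe the decoder and bound its work in terms of successive minima. We then use Lemma 2 to bound these minima by the deficit.

Define homomorphisms $\psi_i:\mathbb Z^{r_i}\to\mathbb Z_M$ by
$$\psi_i(\mathbf t_i)=\sum_j2^{e_{ij}}t_{ij}\bmod M,$$
and let $\psi=(\psi_1,\dots,\psi_k)$. The decoding lattice is
$$L(u)=\psi^{-1}(\mathcal C(u))\subseteq\mathbb Z^D,$$
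with weights $w_{ij}=2^{f_{ij}}$. The $i$th group consists of the hidden blocks of $x_i$ and has exponent $n_i$.

Each $L(u)$ contains $M\mathbb Z^D$. The family is equivariant. Indeed, $\Delta_\ell$ maps $\mathcal C(u)$ to $\mathcal C(\ell u)$, the map $\ell^n\Delta_\ell^{-1}$ sends $\mathcal C(\ell u)$ to $\ell^n\mathcal C(u)=\mathcal C(u)$, and both maps commute with $\psi$.

**Decoding.** By (1), each candidate corresponds to a point $\mathbf t$ of the box $\prod_{i,j}[0,2^{f_{ij}})$ with $\psi(\mathbf t)\in\mathbf z-\mathbf y+\mathcal C(u)$. The integer solutions of this congruence form a coset of $L(u)$, or the empty set. A representative and a basis can be computed in polynomial time [19].

The decoder reduces the basis using Lemma 1(iv). It enumerates the coset points within distance $\sqrt D/2$ of the center of the box, as in [20], and keeps those that give candidates.

Write $\lambda_j$ for the successive minima of $L(u)$, and set
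$$\Pi(u)=\prod_{j=1}^D\max(1,1/\lambda_j).$$

**Lemma 3.** The enumeration tree has at most $2^{D(D+1)}\Pi(u)$ nodes at each of its $D$ levels. □

*Proof.* Choose the coefficients of $\mathbf v_D,\dots,\mathbf v_1$ in that order. Given the earlier choices, the coefficient of $\mathbf v_j$ lies in an interval of length $\sqrt D/\|\mathbf v_j^*\|\le2^D/\lambda_j$. It therefore has at most $2^{D+1}\max(1,1/\lambda_j)$ possible values. ∎

The next lemma connects lattice points to the quantities $I_i(d)$. Its proof is in Appendix C.

**Lemma 4.** Let $A_i(d)$ be the number of $\mathbf t_i\in\mathbb Z^{r_i}$ such that $\psi_i(\mathbf t_i)\in G_d$ and $|t_{ij}|<2^{f_{ij}}$ for all $j$. Then
$$A_i(d)\le2\cdot3^{r_i}\,d\,2^{-I_i(d)}.$$ □

*Proof of Theorem 2.* Let $u$ and $R$ satisfy the conclusion of Lemma 2. Write $S=S(u,R)=\bigoplus_iS_i$ and $s=\dim S$. Each $S_i$ is a coordinate projection of $S$, so it is spanned by the lattice $U_i=S_i\cap\mathbb Z^{r_i}$. Define $d_i$ by $\psi_i(U_i)=G_{d_i}$.

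The map $\psi$ sends $\bigoplus_iU_i$ onto $\prod_iG_{d_i}$, and $L(u)\cap S$ is the preimage of $\mathcal C(u)\cap\prod_iG_{d_i}$. This intersection has $|\mathcal C_{\mathbf d}|$ elements, because multiplication by a unit preserves each $G_{d_i}$. Since the groups are orthogonal,
$$\det(L(u)\cap S)=\frac{\prod_id_i}{|\mathcal C_{\mathbf d}|}\prod_i\det U_i .$$

Every vector of $U_i$ with norm less than $1$ is counted by $A_i(d_i)$. Lemma 1(ii) gives $1/\det U_i\le D^{r_i/2}A_i(d_i)$, which also holds if $U_i=\{\mathbf 0\}$. Applying Lemma 4 and $k\le D$, we obtain
$$\frac1{\det(L(u)\cap S)}\le(6\sqrt D)^D\,2^{F(\mathbf d)}. \tag{7}$$

The minima of $L(u)$ that are at most $R$ are exactly $\lambda_1,\dots,\lambda_s$, and they are also the minima of $L(u)\cap S$. Using $R\ge1$, Lemma 1(i), and (7), we find that
$$1\le\Pi(u)\le\prod_{j=1}^s\frac R{\lambda_j}\le\frac{R^D}{\det(L(u)\cap S)}\le(6D)^D\,T^{2nD^2}\,2^{F(\mathbf d)}. \tag{8}$$

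Since $\log T\ge16$, we have $2^{D(D+1)}(6D)^D\le T^{nD^2}$. Lemma 3 and (8) now bound each level of the tree, and hence the number of candidates, by $2^{F(\mathbf d)+\sigma}\le2^{E+\sigma}$. Together with Theorem 1, this proves (a).

Inequality (8) also gives $F(\mathbf d)\ge-\sigma$. Finally, let $\mathbf t$ and $\mathbf t'$ correspond to two candidates. Their difference lies in $L(u)$ and has norm at most $\sqrt D\le R$, so it lies in $S$. The candidates differ by $\psi(\mathbf t-\mathbf t')$, which belongs to $\mathcal C(u)\cap\prod_iG_{d_i}$. This proves (b). ∎

## VI. Achievability for Leading Digits: Proof of Theorem 3

In this section, implied constants depend only on $k$. Terms $o(1)$ vanish as $M\to\infty$ with the other parameters fixed. Recall that $\tau(M)$ and $k^{\omega(M)}$ are both $M^{o(1)}$.

Identify integer polynomials of degree less than $k$ with $\mathbb Z^k$, equipped with the ordinary Euclidean norm. Let
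$$\Lambda(a)=\{P:M\mid P(a)\}.$$
This lattice has determinant $M$. We will show that the first-moment prediction for its shortest vector is correct, up to a factor $M^{o(1)}$, for every modulus.

**Lemma 5.** Let $0<\theta\le1/(60k^5)$ and $h=M^{(1-\theta)/k}$. For $a$ uniform on $\mathbb Z_M$,
$$\mathbb P\big(\lambda_1(\Lambda(a))\le h\big)\le M^{-\theta+o(1)}.$$ □

*Proof.* Let $q$ be the largest integer with $q^2\mid M$. If $q$ is small, we count roots as in [1]. Otherwise, we combine Lemma 2 with a random perturbation of $a$.

**Case 1: $q\le M^{1/(6k)}$.** Write $M=M_1N$, where $M_1$ is the product of the primes that divide $M$ exactly once. Then $\gcd(M_1,N)=1$ and $N\le q^3\le h$. Condition on $a\bmod N$.

For $P\ne0$, let $g$ be the greatest common divisor of $M_1$ and the coefficients of $P$. Then $P$ has at most $k^{\omega(M)}g$ roots modulo $M_1$.

Fix $g\le h$. If $\|P\|\le h$ and $N\mid P(a)$, then $P/g$ has norm at most $h/g$. Its constant term is determined modulo $N$ by its other coefficients. The number of such $P$ is therefore
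$$O\Big((h/g)^{k-1}\big(h/(gN)+1\big)\Big)=O\big(h^k/(gN)\big).$$
Since $a\bmod M_1$ is still uniform, a union bound gives probability $O(\tau(M)k^{\omega(M)}h^k/M)=M^{-\theta+o(1)}$.

**Case 2: $q>M^{1/(6k)}$.** Set $N=M/q$, so that $M\mid N^2$. For $g\mid q$, define
$$\Lambda_g(a)=\{P:Ng\mid P(a),\ g\mid P'(a)\}.$$
This lattice depends only on $a\bmod M$. It has determinant $Ng^2$, since the polynomials $c_0+c_1(X-a)$ attain every value and derivative at $a$. Put $V_g=(Ng^2)^{1/k}$.

*Step 1: Shortest vectors for unit multipliers.* Make each coefficient its own group, and give the coefficient of $X^i$ the exponent $k-1-i$. The two maps in Definition 4 are
$$P(X)\mapsto\ell^{k-1}P(X/\ell)\qquad\text{and}\qquad P(X)\mapsto P(\ell X).$$
It follows that the family $\Lambda_g(u)$ is equivariant, with $D=k$ and $n=k-1$. Its graded subspaces are the coordinate subspaces $\mathbb R^J$.

For nonempty $J$, we claim that
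$$\det(\Lambda_g(u)\cap\mathbb R^J)>(V_g/2)^{|J|}. \tag{9}$$
This determinant is the size of the image of $\mathbb Z^J$ under
$$P\mapsto\big(P(u)\bmod Ng,\ P'(u)\bmod g\big).$$
The first component takes all $Ng$ values. If $|J|=1$, this proves (9), because $Ng\ge V_g$.

Otherwise, choose distinct $i,j\in J$. The polynomial $u^jX^i-u^iX^j$ maps to $(0,(i-j)u^{i+j-1})$, which has order at least $g/k$. The determinant is then at least $Ng^2/k>(V_g/2)^k$. It is also at least $1$, so (9) follows.

Apply Lemma 2 with $\delta=M^{-\theta}$ and all weights equal to $V_g/(2K)$, where
$$K=\sqrt k\,T^{2k(k-1)}=M^{4k(k-1)\theta+o(1)}.$$
If the resulting graded subspace were nonzero, it would be spanned by lattice vectors of ordinary length at most $V_g/2$. This would contradict (9). Hence $\lambda_1(\Lambda_g(u))\ge V_g/(2K)$ for all $g\mid q$, outside a fraction $\tau(q)M^{-\theta}$ of the units.

*Step 2: General multipliers.* Let $\gamma=\gcd(a,M)$. We have $\mathbb P(\gamma>M^\theta)\le\tau(M)M^{-\theta}$. Given $\gamma$, the residue $a$ is distributed as $\gamma u$ for a uniform unit $u$.

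If $P\in\Lambda_g(\gamma u)$, then $P(\gamma X)$ lies in $\Lambda_g(u)$ and has norm at most $\gamma^{k-1}\|P\|$. Therefore, outside an event of probability $M^{-\theta+o(1)}$,
$$\lambda_1(\Lambda_g(a))\ge V_g/Q\quad\text{for all }g\mid q,\qquad Q=M^{4k^2\theta}. \tag{10}$$

*Step 3: Counting short polynomials.* Suppose that (10) holds. Let $B_g$ be the number of nonzero $P\in\Lambda_g(a)$ with $\|P\|\le h$. By Lemma 1(i), $\lambda_k(\Lambda_g(a))=O(Q^{k-1}V_g)$. Lemma 1(iii) then gives
$$B_g=O\Big(\frac{h^k}{Ng^2}+Q^{k(k-1)}\Big).$$
Moreover, $B_g=0$ unless $V_g\le Qh$. That condition implies $Ng^2\le Q^kM$, and so $g\le Q^{k/2}\sqrt q$. In all cases,
$$\frac gq\,B_g=O\Big(\frac{h^k}{M}+\frac{Q^{k^2}}{\sqrt q}\Big)=O(M^{-\theta}). \tag{11}$$
The last step uses $4k^4\theta-1/(12k)\le-\theta$.

*Step 4: Perturbing the multiplier.* Let $t$ be uniform on $\mathbb Z_q$ and independent of $a$. Then $\tilde a=a+Nt$ is uniform on $\mathbb Z_M$. Since $M\mid N^2$,
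$$P(\tilde a)\equiv P(a)+Nt\,P'(a)\pmod M.$$
Fix $a$ and $P$, and let $g=\gcd(q,P'(a))$. The right-hand side can vanish only if $P\in\Lambda_g(a)$, and then it vanishes with probability $g/q$. For each $a$ satisfying (10), a union bound and (11) give
$$\mathbb P\big(\lambda_1(\Lambda(\tilde a))\le h\mid a\big)\le\sum_{g\mid q}\frac gq\,B_g\le M^{-\theta+o(1)}.$$
Adding the probability that (10) fails completes the proof. ∎

*Proof of Theorem 3.* Apply Lemma 5 with $\theta=\epsilon(1+1/k)$. For large $M$, all but $M^{1-\epsilon}$ multipliers satisfy $\lambda_1(\Lambda(a))>h$. For these multipliers, Lemma 1(i) gives
$$\lambda_k(\Lambda(a))=O(M/h^{k-1})=O\big(M^{1/k+\epsilon-\epsilon/k^2}\big).$$
By Lemma 1(iv), we can compute a basis $P_1,\dots,P_k$ of $\Lambda(a)$ whose norms obey the same bound.

The rest is the decoder of [1]. The vector of states satisfies $\mathbf x\equiv\mathbf z+x_0(1,a,\dots,a^{k-1})\pmod M$, with $\mathbf z$ known. Write $\mathbf x=\mathbf y+\mathbf t$, where the entries of $\mathbf t$ lie in $[0,2M^{1-1/k-\epsilon})$. Then
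$$\langle P_j,\mathbf t\rangle\equiv\langle P_j,\mathbf z-\mathbf y\rangle\pmod M,\qquad|\langle P_j,\mathbf t\rangle|=O\big(M^{1-\epsilon/k^2}\big).$$
For large $M$, the last quantity is less than $M/2$. Each integer $\langle P_j,\mathbf t\rangle$ is therefore known exactly. Solving these $k$ independent equations gives $\mathbf t$. ∎

## VII. Conclusions

For most multipliers, the uncertainty left by a truncated linear generator is governed by subgroups alone. This gives the counting threshold for leading digits under every modulus, and for arbitrary windows under prime moduli.

Several questions remain. The slack $\sigma$ grows quadratically with the number of hidden blocks, so Theorem 2 says little about widely scattered digits. It would also be useful to find the best exponent for the exceptional set when $\epsilon$ is large. Finally, we have assumed that the multiplier and increment are known, and the corresponding formula for secret parameters is open.

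## Appendix A: Proof of Theorem 1

Fix $\mathbf d$, and let $\mathbf w=(x_i\bmod M/d_i)_{i=1}^k$. Given $\mathbf w$, the vector $\mathbf x$ is uniform on a coset of a group of order $|\mathcal C_{\mathbf d}|$. Each $x_i$ is uniform on $\mathbb Z_M$, and $\mathbf y$ is a function of $\mathbf x$. Therefore,
$$H(\mathbf x\mid\mathbf y)\ge H(\mathbf x\mid\mathbf y,\mathbf w)=H(\mathbf x\mid\mathbf w)-H(\mathbf y\mid\mathbf w)\ge\log|\mathcal C_{\mathbf d}|-\sum_iI_i(d_i).$$
Maximize over $\mathbf d$. ∎

## Appendix B: Proofs of Corollaries 1–4

*Corollary 1.* Let $d=\gcd(d_1,\dots,d_k)$. Then $\mathcal C_{\mathbf d}=\mathcal C_{(d,\dots,d)}$, and this group has order $d$. The residue modulo $M/d$ determines the residue modulo $M/d_i$, so $I_i(d)\le I_i(d_i)$. Replacing $\mathbf d$ by $(d,\dots,d)$ thus preserves the group and cannot decrease $F$. ∎

*Corollary 2.* Each $d_i$ is $1$ or $M$. Let $J=\{i:d_i=M\}$, so that $\mathcal C_{\mathbf d}=\mathcal C_J$. A value of $y_i$ has at most $2^{m-b_i}$ preimages, so $I_i(M)=H(y_i)\ge b_i-1$.

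The hypothesis now gives $F(\mathbf d)<-\sigma$ whenever $\mathcal C_J\ne\{\mathbf 0\}$. If $\mathcal C_J=\{\mathbf 0\}$, then $F(\mathbf d)\le0$. Hence $E=0$, and the group in Theorem 2(b) is trivial. ∎

*Corollary 3.* Conditioning on $x_i\bmod2^{m-j}$ fixes the lowest $m-j$ digits and leaves the others independent and uniform. Thus $\sum_iI_i(2^j)=\beta(j)$, and Corollary 1 applies. ∎

*Corollary 4.* Fix $d\mid M$. Suppose first that $2^{m-b_i}\le M/d$ for some $i$. Then $y_i$ and $x_i\bmod M/d$ determine $x_i$. Hence $I_i(d)=\log d$ and $F(d,\dots,d)\le0$. Moreover, two candidates that differ by an element of $G_d^k$ agree in coordinate $i$, so they are equal.

Otherwise, for every $i$, the values of $y_i$ and $x_i\bmod M/d$ leave at most
$$\lceil2^{m-b_i}d/M\rceil\le4d\,2^{-b_i}$$
possibilities for $x_i$. Thus $I_i(d)\ge b_i-2$, and $F(d,\dots,d)<-\sigma$.

It follows that $E=0$. The divisor supplied by Theorem 2(b) and Corollary 1 must be of the first kind, which proves uniqueness. ∎

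## Appendix C: Proof of Lemma 4

We drop the index $i$. Let $\Gamma=\psi^{-1}(G_d)$, and let $\mathcal B$ be the set of integer points in $\prod_j[0,2^{f_j})$. Then $|\mathcal B|=2^{m-b}$.

Every coset of $\Gamma$ that meets $\mathcal B$ has at least $A(d)$ points in $\prod_j(-2^{f_j},2^{f_j+1})$. This larger box contains at most $3^r2^{m-b}$ integer points. Hence $\psi(\mathcal B)$ meets at most $3^r2^{m-b}/A(d)$ cosets of $G_d$.

By (1), this bounds the number of possible values of $x\bmod M/d$ given $y$. Using $H(y)\le b$, we get
$$\begin{aligned}I(d)&=H(y)+H(x\bmod M/d\mid y)-\log(M/d)\\&\le m-\log M+r\log3+\log d-\log A(d).\end{aligned}$$
The lemma follows because $m-\log M<1$. ∎
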